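\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\bM}{\bar{M}}
\newcommand{\bfR}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\tG}{\tilde{\Gamma}}
\newcommand{\ul}{\underline}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Second order estimates]
{A short proof of the second order estimates for Hessian type
equations on Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the global and boundary estimates of Guan and
Jiao for second derivatives of solutions to Hessian type elliptic
equations on compact Riemannian manifolds. In the global estimate the
third order terms are removed by differentiating the equation in a
rotating frame, with no formula for the second derivatives of the
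operator and no division of the eigenvalues into cases. On the boundary
one lemma gives both the mixed and the double normal estimate. The
argument needs no information on the normals to the level sets of the
operator, and two hypotheses of the original theorem are never used.
\end{abstract}

\maketitle

\section{Introduction}

The classical solvability of a concave fully nonlinear elliptic equation
depends above all on an {\em a priori} bound for second derivatives.
The purpose of this paper is to simplify the proof of that bound for
the equation
\begin{equation}
\label{eq}
f(\lambda(\nabla^2 u+A[u]))=\psi[u]
\end{equation}
on a compact Riemannian manifold $(\bM^n,g)$, $n\geq2$, with smooth and
possibly empty boundary $\partial M$, and for the Dirichlet condition
\begin{equation}
\label{bc}
u=\varphi \;\;\mbox{on $\partial M$}.
\end{equation}
We write $G[u]=G(x,u,\nabla u)$ for any function $G(x,z,p)$. In
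\eqref{eq}, $A(x,z,p)$ is a smooth symmetric $(0,2)$ tensor,
$\psi(x,z,p)$ is smooth and positive, and $\lambda$ stands for the
eigenvalues relative to $g$.

As in the work of Caffarelli, Nirenberg and Spruck~\cite{CNS3}, $f$ is a
smooth symmetric function on an open convex symmetric cone
$\Gamma\neq\bfR^n$, which has vertex $0$ and contains the positive cone,
and
\begin{equation}
\label{f1}
f_i=\partial f/\partial\lambda_i>0 \;\;\mbox{in $\Gamma$},
\;\; 1\leq i\leq n,
\end{equation}
\begin{equation}
\label{f2}
\mbox{$f$ is concave},
\end{equation}
\begin{equation}
\label{f3}
\limsup_{\lambda\to\lambda_0}f(\lambda)\leq0,
\;\;\forall\,\lambda_0\in\partial\Gamma.
\end{equation}
The {\em admissible} functions are those $u\in C^2(\bM)$ for which
$\lambda(\nabla^2u+A[u])$ lies in $\Gamma$ throughout $\bM$.
We prove the main theorem of Guan and Jiao~\cite[Theorem 1.1]{GJ15} in
the following form.

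\begin{theorem}
\label{main}
Suppose that \eqref{f1}--\eqref{f3} hold and that, for every tangent
vector $\xi$,
\begin{equation}
\label{Ap}
\mbox{$A(x,z,p)(\xi,\xi)$ and $-\psi(x,z,p)$ are concave in $p$},
\end{equation}
\begin{equation}
\label{Az}
A_z(\xi,\xi)\geq0,\;\;\psi_z\leq0.
\end{equation}
Let $\ul u\in C^2(\bM)$ be admissible, with
\begin{equation}
\label{sub}
f(\lambda(\nabla^2\ul u+A[\ul u]))\geq\psi[\ul u]\;\;\mbox{in $\bM$},
\quad \ul u=\varphi\;\;\mbox{on $\partial M$}.
\end{equation}
Then every admissible solution $u\in C^4(\bM)$ of \eqref{eq} with
$u\geq\ul u$ satisfies
\begin{equation}
\label{global}
\max_{\bM}|\nabla^2u|\leq C_1\Big(1+\max_{\partial M}|\nabla^2u|\Big),
\end{equation}
the last term being absent if $\partial M=\emptyset$. If \eqref{bc}
holds as well, with $\varphi\in C^4(\partial M)$, then
\begin{equation}
\label{bdry}
\max_{\partial M}|\nabla^2u|\leq C_2.
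\end{equation}
Apart from $(\bM,g)$, $f$, $A$ and $\psi$, the constant $C_1$ depends
only on $|u|_{C^1(\bM)}$ and $|\ul u|_{C^2(\bM)}$, and $C_2$ on these
and $|\varphi|_{C^4(\partial M)}$.
\end{theorem}

In \cite{GJ15} it is also assumed that tangent planes to a level set of
$f$ cut the lower level sets in nonempty compact sets and, for
\eqref{bdry}, that $\sum f_i\lambda_i\geq0$. Guan~\cite{Guan23} dispensed
with both conditions when $A$ and $\psi$ depend only on $x$, and his
method was extended to \eqref{eq} in \cite{GJ16}. It divides each
estimate into two cases, according to the angle between the normals to
the level sets of $f$ at the solution and at the subsolution. Jiang and
Trudinger~\cite{JT17,JT20} obtained the estimates on Euclidean domains
under a weaker condition on $A$, and remarked that their treatment
extends to manifolds. Thus our contribution is the proof and not the
statement.

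Put $U=\nabla^2u+A[u]$, $F(W)=f(\lambda(W))$ and, in an orthonormal
frame, $F^{ij}=\frac{\partial F}{\partial W_{ij}}(U)$. We work with the
linear operator
\[
\cL v=F^{ij}\nabla_{ij}v
   +\big(F^{ij}A^{ij}_{p_k}[u]-\psi_{p_k}[u]\big)\nabla_kv .
\]
Both estimates start from the next inequality. It holds at every point,
and takes the place of \cite[Theorem 1.2]{GJ15} and of the two cases in
\cite{Guan23}.

\begin{theorem}
\label{barrier}
Let $u$ and $\ul u$ be as in Theorem~\ref{main}. Let $h$ be a function
on a region $D\subset\bM$ with $|h|_{C^2(D)}\leq\Lambda$ and
$|\nabla h|\geq1/\Lambda$. There are positive constants $N$,
$\varepsilon$, $\theta$, depending only on $\Lambda$ and the quantities
that determine $C_1$, such that $w=\ul u-u+\varepsilon(e^{Nh}-1)$
satisfies
\begin{equation}
\label{Lw}
\cL w\geq\theta\Big(1+\sum F^{ii}\Big)\;\;\mbox{in $D$}.
\end{equation}
\end{theorem}

This is the familiar perturbation of a subsolution to a strict one,
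which Jiang, Trudinger and Yang~\cite{JTY14,JTY15} used for such
equations in $\bfR^n$ with $h=x_1$; see also \cite{JT20}. On a manifold
with boundary any function without critical points will do. (Such
functions serve in \cite{Yuan} to construct admissible metrics.) A
closed manifold carries no such function, but there the hypotheses force
$u-\ul u$ to be locally constant.

The main simplifications come after \eqref{Lw}. For \eqref{global}, the
proofs in \cite{Guan14,GJ15,Guan23} apply an inequality of
Andrews~\cite{Andrews94} and Gerhardt~\cite{Gerhardt96} for $D^2F$, and
then sort the indices by the size of the eigenvalues, following
Urbas~\cite{Urbas02}. We use only that $F$ lies below its tangent plane,
but in a frame that rotates along a geodesic. One choice of angular
velocity cancels the third order terms for all indices together.
Infinitesimal rotations are themselves an old tool for these equations
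\cite{CNS3,ITW04}, and adding $|\nabla u|^2$ to the second derivatives
in the test function is customary in conformal geometry; see
\cite{Chen05}.

For \eqref{bdry} we keep the square of the tangential gradient in the
barrier, as in \cite{Guan14,GJ15}; this device goes back to
Ivochkina~\cite{Ivochkina91}. The eigenvalue inequalities that accompany
it in \cite{Guan14,GJ15,Guan23} are replaced by the observation that the
matrix $\{F^{ik}U_{kj}\}$ is symmetric and that $\cL w$ controls its
trace. The double normal estimate follows the plan of \cite{CNS3} and
Trudinger~\cite{Trudinger95}, with the distance to the boundary of a
convex set in place of a limiting operator. Pidaparthy and
Rubinstein~\cite{PR26} give a formulation of this kind for equations
with constant coefficients in $\bfR^n$. Here the value of $\psi$ is one
of the coordinates of the convex set, so the dependence on $u$ and
$\nabla u$ requires no further work.

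Section~\ref{P} fixes notation and records a chain rule for $\cL$.
Theorem~\ref{barrier} is proved in Section~\ref{K}, the estimate
\eqref{global} in Section~\ref{S}, and \eqref{bdry} in Section~\ref{B}.

\section{Preliminaries}
\label{P}

Treating components separately, we assume that $\bM$ is connected. The
positive constants $C$, $c$ and those implied by $O(\cdot)$ are
{\em uniform}: they depend only on the quantities allowed in
Theorem~\ref{main}. Local frames $e_1,\ldots,e_n$ are orthonormal, and
$\nabla_{ij}u$, $\nabla_{ijk}u$, $\nabla_kU_{ij}$, etc.\ are components
of covariant derivatives. By the Ricci identities, permuting the indices
changes $\nabla_{ijk}u$ by $O(1)$ and $\nabla_{ijkl}u$ by
$O(1+|\nabla^2u|)$.

Let $\tG$ be the set of symmetric matrices with eigenvalues in $\Gamma$.
We use the following standard facts \cite{CNS3}. The set $\tG$ is open
and convex, it is preserved by adding positive semidefinite matrices,
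and its elements have positive trace. The function $F$ is smooth and
concave on $\tG$. The matrix $DF(W)$ is positive definite and commutes
with $W$; for diagonal $W$ it is diagonal with entries $f_i$. Moreover,
\eqref{f3} shows that for any $C,c>0$,
\begin{equation}
\label{cpt}
\{W\in\tG:\ |W|\leq C,\ F(W)\geq c\}\;\;\mbox{is compact}.
\end{equation}

We set
\[ T=1+\sum F^{ii},\qquad S_{ij}=F^{ik}U_{kj}. \]
The coefficients of $\cL$ are $O(T)$. The matrix $S$ is symmetric, being
a product of commuting symmetric matrices, and
\begin{equation}
\label{Lu}
F^{ik}\nabla_{kj}u=S_{ij}+O(T),\qquad \cL u=\tr S+O(T).
\end{equation}

\begin{lemma}
\label{chain}
Let $G(x,z,p)$ be a $C^2$ function, with $p$ expressed in a local frame.
At any point where the first two derivatives of $G$ and of the frame are
uniformly bounded,
\begin{align}
\label{ch1}
\nabla_i(G[u])&=G_{p_k}U_{ik}+O(1),\\
\label{ch2}
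\cL(G[u])&=G_{p_kp_l}F^{ij}U_{ik}U_{jl}+O(T+|S|).
\end{align}
\end{lemma}

\begin{proof}
Write $\nabla_{e_i}e_k=\Gamma_{ik}^le_l$. The functions $v_k=e_k(u)$
satisfy $\nabla_iv_k=U_{ik}+O(1)$, which gives \eqref{ch1}, and
\[ \nabla_{ij}v_k=\nabla_{kij}u+\Gamma_{ik}^l\nabla_{jl}u
     +\Gamma_{jk}^l\nabla_{il}u+O(1). \]
One differentiation of \eqref{eq} gives
\[ F^{ij}\nabla_{kij}u
   +(F^{ij}A^{ij}_{p_l}-\psi_{p_l})\nabla_{kl}u=O(T). \]
By \eqref{Lu}, therefore, $\cL v_k$, $\cL u$ and $F^{ij}\nabla_jv_k$ are
all $O(T+|S|)$. So is every term in the expansion of
$\cL\,G(x,u,v_1,\ldots,v_n)$ by the chain rule, except
$G_{p_kp_l}F^{ij}\nabla_iv_k\nabla_jv_l$. Substituting
$\nabla_iv_k=U_{ik}+O(1)$ in this term yields \eqref{ch2}.
\end{proof}

\section{Proof of Theorem~\ref{barrier}}
\label{K}

Fix a point $x$, freeze $z=u(x)$, and define
\[ \cF(r,p)=F(r+A(x,z,p))-\psi(x,z,p) \]
whenever $r+A(x,z,p)\in\tG$. The concavity of $F$, the positivity of
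$\{F^{ij}\}$, \eqref{Ap} and the equation imply
\begin{equation}
\label{tangent}
\cF(r,p)\leq F^{ij}(r_{ij}-\nabla_{ij}u)
  +\big(F^{ij}A^{ij}_{p_k}[u]-\psi_{p_k}[u]\big)(p_k-\nabla_ku).
\end{equation}
Let $J=(\nabla^2\ul u,\nabla\ul u)(x)$. Since $z\geq\ul u(x)$, it
follows from \eqref{Az} and \eqref{sub} that $\cF(J)$ is defined and
nonnegative. In particular
\begin{equation}
\label{weak}
\cL(\ul u-u)\geq0\;\;\mbox{in $\bM$}.
\end{equation}

As $\cF(J)\geq0$ and $\psi>0$, the matrix
$\nabla^2\ul u+A(x,z,\nabla\ul u)$ lies in a fixed set of the form
\eqref{cpt}. Hence $\cF$ is defined and uniformly bounded in $C^2$ on a
ball of uniform radius about $J$, and $\{\cF_{r_{ij}}(J)\}\geq cI$.
For $\eta=e^{Nh}$ with $N$ fixed large, this gives
\[ D\cF(J)(\nabla^2\eta,\nabla\eta)
   \geq Ne^{Nh}(cN|\nabla h|^2-C)\geq c, \]
where the constants may now depend on $\Lambda$. So there is a uniform
$\tau>0$ such that $X=(\nabla^2\eta-\tau g,\nabla\eta)$ satisfies
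$D\cF(J)X\geq2\tau$. By Taylor's formula,
\[ \cF(J+\varepsilon X)\geq2\tau\varepsilon-C\varepsilon^2
   \geq\tau\varepsilon \]
for a small uniform $\varepsilon>0$. At $(r,p)=J+\varepsilon X$ the
right side of \eqref{tangent} equals $\cL w-\tau\varepsilon\sum F^{ii}$.
This proves \eqref{Lw} with $\theta=\tau\varepsilon$. \qed

\section{Global estimates for second derivatives}
\label{S}

This section contains the proof of \eqref{global}. If
$\partial M=\emptyset$, then $\ul u-u$ is constant by \eqref{weak} and
the strong maximum principle. Thus $\nabla^2u=\nabla^2\ul u$ and we are
done.

Let $\partial M\neq\emptyset$. There is a smooth function $h$ on $\bM$
without critical points: take a Morse function on the double of $\bM$,
and move its finitely many critical points out of $\bM$ by a
diffeomorphism. Let $w$ be the corresponding function in
Theorem~\ref{barrier}. Fix a uniform $K>0$ such that, for unit vectors
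$\xi$, the Hessian in $p$ of $A(x,z,p)(\xi,\xi)+K|p|^2$ is at least $I$
at all points $(x,u,\nabla u)$. On the unit tangent bundle consider
\[ \big(U(\xi,\xi)+K|\nabla u|^2\big)e^{bw}. \]
The constant $b\geq1$ will be chosen last, and until then all constants
are independent of it. Let the maximum be attained at $(x_0,\xi)$, and
let $\lambda_1=U(\xi,\xi)$, the largest eigenvalue of $U(x_0)$. Since
$\tr U>0$, the largest eigenvalue controls $|U|$ at each point. It is
therefore enough to bound $\lambda_1$ when $x_0$ is an interior point
and $\lambda_1\geq1$.

Take a frame which is parallel along the geodesics from $x_0$, with
$e_1=\xi$ and $U_{ij}=\lambda_i\delta_{ij}$ at $x_0$. Put
\[ H=U_{11}+K|\nabla u|^2=\nabla_{11}u+G[u],\qquad G=A^{11}+K|p|^2. \]
All that follows is evaluated at $x_0$, where
$\lambda_1\leq H\leq C\lambda_1$, $|\nabla^2u|\leq C\lambda_1$ and
$|S|\leq C\lambda_1T$. As $\log H+bw$ has a local maximum there, we have
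$\nabla H=-bH\nabla w$ and, by \eqref{Lw},
\begin{equation}
\label{max}
b\theta\lambda_1T\leq bH\cL w\leq\frac1H\sum f_i(\nabla_iH)^2-\cL H.
\end{equation}
Let $V_i=\nabla_1U_{1i}$. Both $V_i$ and $\nabla_iH$ equal
$\nabla_{i11}u+O(\lambda_1)$, so
\begin{equation}
\label{V}
|V_i|\leq Cb\lambda_1,\qquad
\frac{(\nabla_iH)^2}{H}\leq\frac{2V_i^2}{\lambda_1}+C\lambda_1.
\end{equation}

To estimate $\cL H$, we first use \eqref{Ap} to discard the terms
quadratic in $\nabla^2u$ from $\nabla_{11}(A^{ii}[u])$ and
$\nabla_{11}(\psi[u])$. After commuting derivatives, this gives
\begin{align*}
\nabla_{11}U_{ii}
  &\leq\nabla_{ii11}u+A^{ii}_{p_k}\nabla_{k11}u+C\lambda_1,\\
\nabla_{11}(\psi[u])&\geq\psi_{p_k}\nabla_{k11}u-C\lambda_1.
\end{align*}
Also $\cL(G[u])\geq\sum f_i\lambda_i^2-C\lambda_1T$, by \eqref{ch2} and
the choice of $K$. Hence
\begin{equation}
\label{LH}
\cL H\geq\sum f_i\nabla_{11}U_{ii}-\nabla_{11}(\psi[u])
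   +\sum f_i\lambda_i^2-C\lambda_1T.
\end{equation}

We now differentiate the equation in a rotating frame. Let $U(t)$ be the
matrix $\{U_{ij}\}$ at $\gamma(t)=\exp_{x_0}(te_1)$, let $\Omega$ be a
constant skew-symmetric matrix, and set
$W(t)=e^{-t\Omega}U(t)e^{t\Omega}$. Since $W(t)$ and $U(t)$ have the
same eigenvalues, concavity gives
\[ \psi[u](\gamma(t))=F(W(t))
   \leq\psi[u](x_0)+\sum f_i\,(W_{ii}(t)-\lambda_i), \]
with equality at $t=0$. Therefore
\begin{equation}
\label{rot}
\nabla_{11}(\psi[u])\leq\sum f_i\ddot W_{ii}(0).
\end{equation}
From $\ddot W(0)=\ddot U+2[\dot U,\Omega]+[[U,\Omega],\Omega]$ we read
off
\begin{equation}
\label{Wii}
\ddot W_{ii}(0)=\nabla_{11}U_{ii}+4\sum_j\Omega_{ji}\nabla_1U_{ji}
   +2\sum_j(\lambda_j-\lambda_i)\Omega_{ji}^2.
\end{equation}
Choose $\Omega_{1i}=-\Omega_{i1}=-V_i/\lambda_1$ for $i>1$, and let the
other entries vanish. Then $|\Omega|\leq Cb$ by \eqref{V}, and for every
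$i$,
\begin{equation}
\label{gain}
\ddot W_{ii}(0)\leq\nabla_{11}U_{ii}-\frac{2V_i^2}{\lambda_1}
   +Cb^2|\lambda_i|.
\end{equation}
Indeed, for $i>1$ the last two terms of \eqref{Wii} add up to
$-2V_i^2/\lambda_1-2\lambda_i\Omega_{1i}^2$. For $i=1$ these two terms
and $V_1^2/\lambda_1$ are all $O(b^2\lambda_1)$.

Inserting \eqref{rot} and \eqref{gain} into \eqref{LH}, and using
$\lambda_i^2-Cb^2|\lambda_i|\geq-Cb^4$, we find
\[ \cL H\geq\frac{2}{\lambda_1}\sum f_iV_i^2-C(\lambda_1+b^4)T. \]
By \eqref{V} the third order terms in \eqref{max} cancel, and what
remains is
\[ b\theta\lambda_1\leq C(\lambda_1+b^4). \]
Fixing $b$ with $b\theta\geq C+1$, we obtain $\lambda_1\leq Cb^4$. This
proves \eqref{global}.

\section{Boundary estimates for second derivatives}
\label{B}

We turn to \eqref{bdry}. Extend $\varphi$ to $\bM$ with comparable $C^4$
norm, and let $d$ be the distance to $\partial M$. Given
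$x_0\in\partial M$, take normal coordinates $x_1,\ldots,x_{n-1}$ on
$\partial M$ centered at $x_0$, extend them to be constant along the
normal geodesics, and put $x_n=d$. On the half ball
$M_\delta=\{|x|<\delta,\ x_n>0\}$ choose a frame with $e_n=\nabla d$,
smooth up to the boundary. The radius $\delta$ and the bounds for the
frame can be taken independent of $x_0$. Greek indices run from $1$ to
$n-1$.

If $v\in C^2(\bM)$ equals $\varphi$ on $\partial M$, then
\begin{equation}
\label{tan}
\nabla_{\alpha\beta}v=\nabla_{\alpha\beta}\varphi
   +\nabla_n(v-\varphi)\nabla_{\alpha\beta}d\;\;\mbox{on $\partial M$}.
\end{equation}
In particular $|U_{\alpha\beta}|\leq C$ on $\partial M$. The other
components will be estimated by the following lemma.

\begin{lemma}
\label{hopf}
Let $G(x,p)$, $x\in\overline{M_\delta}$, be concave in $p$ and uniformly
bounded in $C^2$ for $|p|\leq\max|\nabla u|$. If $G[u]\geq G[u](x_0)$ on
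$\partial M\cap\overline{M_\delta}$, then
\[ G_{p_k}[u]\,U_{nk}\geq-C\;\;\mbox{at $x_0$}. \]
\end{lemma}

\begin{proof}
Apply Theorem~\ref{barrier} on $M_\delta$ with $h=-x_n-|x|^2$, for which
$|\nabla h|\geq1$. The resulting function satisfies
\[ \cL w\geq\theta T,\qquad w(x_0)=0,\qquad
   w\leq-\varepsilon(1-e^{-N|x|^2}). \]
Let $Q=\sum_\alpha F^{ij}U_{i\alpha}U_{j\alpha}$. The Cauchy--Schwarz
inequality for $\{F^{ij}\}$ gives $S_{i\alpha}^2\leq TQ$. Since $S$ is
symmetric, this bounds every entry except
$S_{nn}=\tr S-\sum S_{\alpha\alpha}$. But $w+u$ is bounded in $C^2$, so
$\tr S=-\cL w+O(T)$ by \eqref{Lu}. Consequently
\[ T+|S|\leq C\big(\sqrt{TQ}+\cL w\big). \]
By \eqref{ch2} and the concavity of $G$, the function
\[ \Phi=G[u]-G[u](x_0)-\sum_\alpha|\nabla_\alpha(u-\varphi)|^2 \]
therefore satisfies
\[ \cL\Phi\leq-2Q+C\big(\sqrt{TQ}+\cL w\big)\leq C\cL w. \]
Moreover $\Phi\geq0$ on $\partial M\cap\overline{M_\delta}$, and
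$\Phi\geq-C$ everywhere. For a large uniform $a$ we thus have
$\cL(\Phi-aw)\leq0$ in $M_\delta$ and $\Phi-aw\geq0$ on
$\partial M_\delta$. By the maximum principle $\Phi-aw\geq0$ in
$M_\delta$. Equality holds at $x_0$, so at that point
\[ \nabla_n(G[u])=\nabla_n\Phi\geq a\nabla_nw\geq-C. \]
The lemma now follows from \eqref{ch1}.
\end{proof}

The choices $G=\pm(p_\alpha-\nabla_\alpha\varphi)$ bound $U_{n\alpha}$.
So far, then,
\begin{equation}
\label{mixed}
|U_{\alpha\beta}|+|U_{n\alpha}|\leq C,\quad U_{nn}\geq-C
\;\;\mbox{on $\partial M$},
\end{equation}
where the second inequality comes from $\tr U>0$. It remains to bound
$U_{nn}$ from above.

Write $W'=\{W_{\alpha\beta}\}$ for the tangential block of a symmetric
matrix $W$. In the Euclidean space of pairs $(B,t)$, with $B$ a
symmetric matrix of order $n-1$ and $t\in\bfR$, consider
\[ \cC=\{(W',t):\ W\in\tG,\ t<F(W)\}. \]
This set is open and convex, being a projection of an open convex set.
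It is preserved when $B$ increases, when $t$ decreases, and when $B$ is
conjugated by an orthogonal matrix. It also contains $(W',F(W))$ for
every $W\in\tG$, because $F$ increases strictly with $W_{nn}$. Let $m$
denote the distance to the complement of $\cC$, with $m\equiv+\infty$ if
the complement is empty. By \eqref{cpt}, for any $C,c>0$,
\begin{equation}
\label{depth}
\inf\{m(W',t):\ W\in\tG,\ |W|\leq C,\ c\leq t\leq F(W)\}>0.
\end{equation}

\begin{lemma}
\label{inside}
There is a uniform $c>0$ such that $m(U',\psi[u])\geq c$ on
$\partial M$.
\end{lemma}

\begin{proof}
We may assume that $m$ is finite. Then $m(U',\psi[u])$ is a continuous
function on $\partial M$, independent of the tangential frame. Let
$m_0>0$ be its minimum, attained at $x_0$. For
$x\in\overline{M_\delta}$ define
\[ P(x,p)=\Big(\big\{\nabla_{\alpha\beta}\varphi
   +(p_n-\nabla_n\varphi)\nabla_{\alpha\beta}d
   +A^{\alpha\beta}(x,\varphi,p)\big\},\ \psi(x,\varphi,p)\Big). \]
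By \eqref{tan}, on $\partial M$ we have $P[u]=(U',\psi[u])$ and
$P[\ul u]=(\ul U',\psi[\ul u])$, where $\ul U=\nabla^2\ul u+A[\ul u]$.
By \eqref{sub} and \eqref{depth}, $m(P[\ul u])\geq2c_0$ there for a
uniform $c_0>0$. We may suppose that $m_0\leq c_0$.

Take a supporting hyperplane of $\cC$ at a point of $\partial\cC$
nearest to $P[u](x_0)$, and let $\ell$ be the signed distance to this
hyperplane, positive on $\cC$. Then $\ell\geq m$ on $\cC$, with equality
at $P[u](x_0)$. The affine function $\ell$ has gradient of length one.
Being positive on $\cC$, it is nondecreasing in $B$ and nonincreasing in
$t$. Hence $G=\ell\circ P$ is uniformly bounded in $C^2$ for bounded
$p$, and it is concave in $p$ by \eqref{Ap}. Furthermore
\[ G[u]\geq m(P[u])\geq m_0=G[u](x_0)
   \;\;\mbox{on $\partial M\cap\overline{M_\delta}$}. \]
From Lemma~\ref{hopf} and \eqref{mixed} we obtain
\begin{equation}
\label{nn}
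G_{p_n}[u]\,U_{nn}\geq-C\;\;\mbox{at $x_0$}.
\end{equation}

At $x_0$ we have $\nabla(u-\ul u)=se_n$ with $0\leq s\leq C$, so by
concavity
\[ c_0\leq G[\ul u]-G[u]\leq-s\,G_{p_n}[u]. \]
Thus $G_{p_n}[u](x_0)\leq-c_0/C$, and \eqref{nn} gives
$U_{nn}(x_0)\leq C$. Together with \eqref{mixed} this bounds $|U(x_0)|$,
and then $m_0\geq c$ by \eqref{depth}.
\end{proof}

To finish, let $E=e_n\otimes e_n$. By \eqref{mixed} and
Lemma~\ref{inside}, at each point of $\partial M$ the pair
$(U-U_{nn}E,\psi[u])$ belongs to the fixed compact set
\[ \mathcal{Z}=\{(Z,t):\ |Z|+|t|\leq C,\ m(Z',t)\geq c\}, \]
where $Z$ ranges over symmetric matrices of order $n$. The open sets
\[ \mathcal{O}_R=\{(Z,t):\ Z+RE\in\tG,\ F(Z+RE)>t\} \]
increase with $R$, and they cover $\mathcal{Z}$. Indeed, if
$(Z',t)\in\cC$, then by openness there are $\tau>0$ and $W\in\tG$ with
$W'=Z'-\tau I$ and $F(W)>t$. The matrix $Z+RE-W$ has tangential block
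$\tau I$, so it is positive definite for large $R$, and then
$(Z,t)\in\mathcal{O}_R$.

Hence $\mathcal{Z}\subset\mathcal{O}_R$ for one uniform $R$. At a
boundary point with $U_{nn}\geq R$ we would have $F(U)>\psi[u]$,
contrary to \eqref{eq}. So $U_{nn}<R$ on $\partial M$. This establishes
\eqref{bdry} and completes the proof of Theorem~\ref{main}.

\end{document}
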